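\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\val}{\mathrm{val}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Strong Refutation for Random Ordering CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Yu's tradeoff between running time, clause density and refutation strength for random ordering constraint satisfaction problems. For a predicate of coordinate degree $d$, it says that $\eps^{-2}n(n/\ell)^{d/2-1}\,\mathrm{polylog}(n)$ clauses suffice for $\eps$-refutation in time $n^{O(\ell)}$. We obtain the same powers of $\log n$, for every $\eps=\eps(n)$ and all levels up to $\ell=n$. One pruned Kikuchi matrix handles both even and odd $d$. Its top eigenvalue is bounded by a count of perfect matchings and a single application of the matrix Bernstein inequality.
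\end{abstract}

\section{Introduction}

A random constraint satisfaction problem (CSP) with many clauses has no assignment that does much better than a random one. This follows from a union bound, but the union bound gives no efficient way to verify the fact for a given instance. Finding an efficient verification is the strong refutation problem, a basic question of average-case complexity \cite{Fei02}.

\paragraph{CSP Refutation.}
Random $k$-XOR can be strongly refuted in polynomial time from about $n^{k/2}$ clauses \cite{CGL07,AOW15,DT23}. Raghavendra, Rao and Schramm \cite{RRS17} showed that about $n(n/\ell)^{k/2-1}$ clauses suffice in time $n^{O(\ell)}$, up to logarithmic factors, and Ahn \cite{Ahn20} simplified their argument. For even $k$, the Kikuchi matrices of Wein, El Alaoui and Moore \cite{WEM19} give a very short proof. Chan, d'Orsi and Xu \cite{CDX26} carried the tradeoff over to CSPs without literals.

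\paragraph{Odd Arity.}
The odd case is harder, because the usual Cauchy--Schwarz step creates dependent pairs of clauses. Guruswami, Kothari and Manohar \cite{GKM22} and Hsieh, Kothari and Mohanty \cite{HKM23} treat it by pruning the Kikuchi matrix and counting closed walks. Their results cover semirandom instances, but the density grows as $\eps^{-5}$ and $\eps^{-4}$, respectively. Schmidhuber and Hastings \cite{SH26} use a finer count of walks to reach $\eps^{-2}$ with no logarithmic loss for random instances. They require $\ell\log n\le n^{1-\delta}$ and, at odd arity, $\ell/n=O(\eps^{12})$.

\paragraph{Ordering CSPs.}
In an ordering CSP (OCSP), a solution is a linear order on the variables, and a clause constrains the relative order of $k$ of them. In the worst case, beating a random order is Unique-Games-hard \cite{GHMRC11}. Strong refutation of random instances was taken up by Yu \cite{Yu26} and by Arvanitakis, Chatziafratis, Luo and Makarychev \cite{ACLM26}, who also treat phylogenetic CSPs. Yu's main theorem is the tradeoff above, with $k$ replaced by the coordinate degree of the predicate. Its proof expands the predicate into canonical ordering predicates and expands these in a parity basis. It then builds different Kikuchi matrices for even and odd orders, and imports their norm bounds from \cite{CDX26}.

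\subsection{Our Contribution}

\begin{question}
Does the full tradeoff for random OCSPs, with its $\eps^{-2}$ dependence and its logarithms, have a short proof from standard matrix concentration?
\end{question}

We give such a proof of \cite[Theorem 3.1]{Yu26}. It uses no lemma from \cite{Yu26} or from the literature on refutation, and it has three steps.
\begin{enumerate}
\item We apply the binary expansion of ranks directly to the conditional expectations that define coordinate degree (Lemma~\ref{lem:products}). No canonical predicates or explicit Fourier coefficients are needed.
\item We subtract the indicators of two orientations of a clause (Proposition~\ref{prop:reduction}). The result is an array of independent symmetric signs, that is, a random XOR instance.
\item We split this array into independent slices, with one pruned matrix for each. The $h$-th moment of a slice matrix is bounded by counting perfect matchings of $2h$ points (Lemma~\ref{lem:moments}). The bound is exactly the hypothesis of the subexponential matrix Bernstein inequality. Even $d$ is the case of a single slice.
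\end{enumerate}
The third step is the main saving, since it replaces the whole norm analysis of Kikuchi matrices.

Several ingredients come from earlier work. The Efron--Stein decomposition was applied to OCSPs in \cite{MMZ15}. Expanding a comparison along the bits of the ranks is the rank decomposition of \cite{Yu26}, which we write using the standard random-sign test for equality. Kikuchi matrices are from \cite{WEM19}, and giving each coordinate its own copy of the variables follows \cite{CDX26}. The Cauchy--Schwarz step is classical \cite{CGL07,AOW15}. Pruning is from \cite{GKM22}, and pruning each slice separately is from \cite{HKM23}. Summing over matchings is the usual proof of Khintchine-type inequalities \cite{Buc01}. The closest precedent for the third step is \cite[Section 2.3]{AGK21}, which applies matrix Bernstein to tensor squares of slices for random $3$-XOR in polynomial time. To our knowledge, using the moment form of the inequality to reach every level and every $\eps$ is new.

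\section{Preliminaries}

\subsection{Notations}

We identify a $k$-subset $S$ of $[n]=\{1,\dots,n\}$ with the increasing tuple $(s_1,\dots,s_k)$, and write $x_S=(x_{s_1},\dots,x_{s_k})$. An \emph{array} is a real vector $b=(b_S)$ indexed by these subsets. The arity $k$ is fixed, $n\to\infty$, and implied constants depend only on $k$.

\subsection{Probability Tools}

Besides the inequalities of Markov and Chebyshev, we need one tool.

\begin{theorem}[Subexponential Matrix Bernstein Inequality {\cite[Theorem 6.2]{Tro12}}]\label{thm:bernstein}
Let $X_1,\dots,X_g$ be independent random real symmetric $D\times D$ matrices. Suppose that $\EE X_u=0$ and $\|\EE X_u^h\|\le \frac{h!}{2}R^{h-2}v$ in spectral norm, for all $u$ and all integers $h\ge2$. Then for $t\ge0$,
\[
\Pr\Big(\lambda_{\max}\Big(\sum_u X_u\Big)\ge t\Big)\le D\exp\Big(-\frac{t^2/2}{gv+Rt}\Big).
\]
\end{theorem}

\subsection{Strong Refutation of Random OCSP}

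We represent an ordering of the variables by any $x\in[0,1]^n$ with distinct coordinates that induces it. An \emph{ordering predicate} is a function $P:[0,1]^k\to\{0,1\}$ that depends only on the relative order of its arguments; ties will not occur. Its mean is $\avg(P)$, and it is \emph{non-trivial} if $0<\avg(P)<1$. For a permutation $\sigma$ of $[k]$, put $P^\sigma(z)=P(z_{\sigma(1)},\dots,z_{\sigma(k)})$. Every $z$ with distinct coordinates satisfies
\begin{equation}\label{eq:avg}
\frac1{k!}\sum_\sigma P^\sigma(z)=\avg(P).
\end{equation}

\begin{definition}[$p$-Random OCSP]
In a $p$-random instance $\sI$, each $k$-set $S$ independently carries a clause with probability $p$. That clause is $P^\sigma(x_S)$, for an independent uniformly random $\sigma$. We write $m$ for the number of clauses, $\overline m=p\binom nk$ for its mean, and $\val(\sI;x)$ for the fraction of clauses that $x$ satisfies.
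\end{definition}

An \emph{$\eps$-refutation algorithm} either declares failure or asserts that $\val(\sI;x)\le\avg(P)+\eps$ for all $x$. The assertion must be true whenever it is made, and failure must have probability $o(1)$ on a $p$-random instance.

\subsection{Efron--Stein Decomposition}

For uniform $z\in[0,1]^k$, we have $P=\sum_{U\subseteq[k]}P_U$, where $P_U=\sum_{T\subseteq U}(-1)^{|U\setminus T|}\EE[P\mid z_T]$. The \emph{coordinate degree} $d$ of $P$ is the largest $|U|$ with $P_U\neq0$ in $L^2$. Thus, for almost every $z$,
\begin{equation}\label{eq:ES}
P(z)=\sum_{|U|\le d}\ \sum_{T\subseteq U}(-1)^{|U\setminus T|}\,\EE_w\,P(z_T,w),
\end{equation}
where $w$ is uniform in $[0,1]^{[k]\setminus T}$. This sum has at most $3^k$ terms. Every $P^\sigma$ has the same coordinate degree as $P$.

A non-trivial predicate has $d\ge2$. Indeed, for $|T|\le1$ the function $\EE_wP(z_T,w)$ is a polynomial, and a polynomial that is $\{0,1\}$-valued almost everywhere on the cube is constant.

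\section{Main Results}

\begin{theorem}[Kikuchi Method for Refuting OCSP]\label{thm:main}
For each $k\ge2$ there is a constant $C=C(k)$ with the following property. Let $P$ be a non-trivial $k$-ary ordering predicate of coordinate degree $d$, let $\eps=\eps(n)>0$, and let $\ell=\ell(n)$ be an integer with $\lfloor d/2\rfloor\le\ell\le n$. If
\[
\overline m\ \ge\ C\,\frac{n}{\eps^2}\Big(\frac n\ell\Big)^{\frac d2-1}\cdot
\begin{cases}(\log n)^{2d-1}&\text{for even }d,\\ (\log n)^{2d-\frac32}&\text{for odd }d,\end{cases}
\]
then $p$-random instances with predicate $P$ have a deterministic $\eps$-refutation algorithm with running time $n^{O(\ell)}$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{Yu26}, which has the same density bound and assumes $d-1\le\ell\le\alpha(k)n$. Our certificate also bounds $\val(\sI;x)$ from below by $\avg(P)-\eps$. The bucketing theorem for constant $\eps$ and the low-degree lower bound in \cite{Yu26} are separate results, which we do not revisit.
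\end{remark}

\section{Refutation of OCSP}

\subsection{Reduction to Refutation of Random XOR}

For an array $b$ and a set $T\subseteq[k]$, define
\[
\|b\|_T=\max_{y_j\in\{\pm1\}^n\ (j\in T)}\Big|\sum_Sb_S\prod_{j\in T}y_j(s_j)\Big|.
\]
Let $L=\lceil\log_2n\rceil$.

\begin{lemma}\label{lem:products}
Let $P$ be an ordering predicate of coordinate degree $d\geq 2$. For every array $b$ and every ordering $x$,
\[
\Big|\sum_Sb_SP(x_S)\Big|\le 3^k\,k!\,L^{d-1}\max_{|T|=d}\|b\|_T.
\]
\end{lemma}

\begin{proof}
The points that induce a given ordering form a set of positive measure, so we may assume that \eqref{eq:ES} holds at every $x_S$. Fix a term $T$ of \eqref{eq:ES}, a set $T'\supseteq T$ of size $d$, and a point $w$ whose coordinates differ from each other and from those of $x$. Put $z_j=x_{s_j}$ for $j\in T$ and $z_j=w_j$ otherwise, so that $z$ depends on $S$. It suffices to prove $|\sum_Sb_SP(z)|\le k!\,L^{d-1}\|b\|_{T'}$.

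Call a function of $S$ a \emph{product} if it has the form $\phi(S)=\prod_{j\in T'}y_j(s_j)$ with $y_j\in[-1,1]^n$. Products are closed under multiplication, and $|\sum_Sb_S\phi(S)|\le\|b\|_{T'}$ by multilinearity.

Now $P(z)$ is a sum of at most $k!$ chains $\prod_{i=1}^{k-1}\one\{z_{\mu_i}<z_{\mu_{i+1}}\}$, one for each order $\mu$ accepted by $P$. A comparison with at most one index in $T$ is a product. The comparisons in a chain form a path, so at most $d-1$ of them have both indices in $T$. It remains to write each of these as $L$ times an average of products.

Let $a(v)\in\{0,1\}^L$ be the rank of $x_v$, counted from $0$ and written with the most significant bit first. Let $\eta$ assign independent uniform signs to the binary strings of length less than $L$. Splitting according to the first bit where two ranks differ gives
\[
\one\{x_v<x_{v'}\}=\sum_{i=1}^L\EE_\eta\Big[\eta\big(a_{<i}(v)\big)\big(1-a_i(v)\big)\cdot\eta\big(a_{<i}(v')\big)\,a_i(v')\Big],
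\]
which has the required form.
\end{proof}

Call an array \emph{$\beta$-random} if its entries are independent, equal to $+1$ and to $-1$ with probability $\beta/2$ each, and zero otherwise. Given an instance, let $\xi_{S,\sigma}$ indicate that $S$ carries a clause with permutation $\sigma$. For $\sigma\ne\tau$, put $b^{\sigma\tau}_S=\xi_{S,\sigma}-\xi_{S,\tau}$.

\begin{proposition}\label{prop:reduction}
Every instance and every ordering $x$ satisfy
\[
m\,\big|\val(\sI;x)-\avg(P)\big|\le 3^k(k!)^2L^{d-1}\max_{\sigma\ne\tau,\ |T|=d}\|b^{\sigma\tau}\|_T.
\]
If the instance is $p$-random, then each $b^{\sigma\tau}$ is $\beta$-random with $\beta=2p/k!$.
\end{proposition}

\begin{proof}
By \eqref{eq:avg},
\[
m\big(\val(\sI;x)-\avg(P)\big)=\frac1{k!}\sum_{\sigma,\tau}\sum_S\xi_{S,\sigma}\big(P^\sigma(x_S)-P^\tau(x_S)\big)=\frac1{k!}\sum_{\sigma\ne\tau}\sum_Sb_S^{\sigma\tau}P^\sigma(x_S).
\]
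Apply Lemma~\ref{lem:products} to each $P^\sigma$. For the second claim, the events $\xi_{S,\sigma}=1$ and $\xi_{S,\tau}=1$ are disjoint and have probability $p/k!$ each, and different sets $S$ are independent.
\end{proof}

\subsection{Kikuchi Method}

It remains to certify a bound on $\|b\|_T$. Fix $T\subseteq[k]$ of size $d\ge2$, put $r=\lfloor d/2\rfloor$, and let $r\le\ell\le n$. Write
\[
M=\beta n^k,\qquad\theta=\Big(\frac\ell n\Big)^r,\qquad
\Delta=n\Big(\frac n\ell\Big)^{\frac d2-1}\cdot\begin{cases}\log n&\text{for even }d,\\ \sqrt{\log n}&\text{for odd }d.\end{cases}
\]

\begin{proposition}\label{prop:xor}
Given any array $b$ with entries in $\{0,\pm1\}$, one can compute an upper bound on $\|b\|_T$ in time $n^{O(\ell)}$. If $b$ is $\beta$-random and $M\ge\Delta\log n$, this upper bound is $O(\sqrt{M\Delta})$ with probability $1-O(1/n)$.
\end{proposition}

\subsubsection{Kikuchi Matrix}

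We partition the $k$-sets into \emph{slices} $\sS_1,\dots,\sS_g$ and choose $J\subseteq T$ of size $2r$.
\begin{itemize}
\item For even $d$, take $J=T$ and a single slice, so $g=1$.
\item For odd $d$, fix $j_0\in T$ and take $J=T\setminus\{j_0\}$ and $\sS_u=\{S:s_{j_0}=u\}$, so $g=n$.
\end{itemize}
This is the only place where the construction depends on the parity of $d$.

A \emph{state} is an $\ell$-subset of $J\times[n]$, and $N=\binom{2rn}{\ell}$ is the number of states. Let $e_S=\{(j,s_j):j\in J\}$. We call $S$ \emph{active} at a state $A$ if $|A\cap e_S|=r$, or equivalently if $A\triangle e_S$ is again a state. We need two counts.

First, every $S$ is active at the same fraction $\rho$ of the states. The falling factorial satisfies $(a)_r\ge(a/r)^r$ for $a\ge r$, and $2rn-\ell\ge rn$, so
\begin{equation}\label{eq:rho}
\rho=\binom{2r}{r}\frac{(\ell)_r\,(2rn-\ell)_r}{(2rn)_{2r}}\ge(4r^3)^{-r}\,\theta.
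\end{equation}

Second, at most $\ell^rn^{k-r}/g$ sets of a given slice are active at a given state $A$. Indeed, there are at most $\ell^r$ choices for $A\cap e_S$, each choice fixes $r$ coordinates of $S$, and for odd $d$ the slice fixes one more. Put
\[
\gamma=\beta\ell^rn^{k-r}/g=M\theta/g,\qquad\Gamma=2\gamma+(k+1)\log_2n.
\]
For $\beta$-random $b$, the expected number of these sets with $b_S\ne0$ is at most $\gamma$.

\begin{definition}[Pruned Kikuchi Matrix]
A state is \emph{$u$-heavy} if more than $\Gamma$ sets $S\in\sS_u$ with $b_S\ne0$ are active at it. For every $S\in\sS_u$, let $K_S$ be the symmetric $N\times N$ matrix
\[
K_S(A,B)=\one\{A\triangle B=e_S,\text{ and neither $A$ nor $B$ is $u$-heavy}\}.
\]
Each row of $K_S$ contains at most one $1$. Let $\rho_S\le\rho$ be the fraction of rows that contain one. Finally, define
\[
X_u=\sum_{\substack{S,S'\in\sS_u\\S\ne S'}}b_Sb_{S'}\,K_S\otimes K_{S'},\qquad X=\sum_{u=1}^gX_u.
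\]
\end{definition}

\subsubsection{Certifying Tensor Evaluation}

\begin{lemma}\label{lem:certificate}
Every array $b$ with entries in $\{0,\pm1\}$ satisfies
\begin{equation}\label{eq:certificate}
\|b\|_T\le\Big(g\sum_Sb_S^2+g\rho^{-2}\lambda_{\max}(X)\Big)^{1/2}+\sum_S\Big(1-\frac{\rho_S}\rho\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $y_j\in\{\pm1\}^n$ for $j\in T$. Let $\chi_S=\prod_{j\in J}y_j(s_j)$ and $F_u=\sum_{S\in\sS_u}b_S\rho_S\chi_S$. For odd $d$, the remaining sign $y_{j_0}(s_{j_0})$ is constant on each slice. So for either parity,
\[
\Big|\sum_Sb_S\prod_{j\in T}y_j(s_j)\Big|\le\sum_u\Big|\sum_{S\in\sS_u}b_S\chi_S\Big|\le\frac1\rho\sum_u|F_u|+\sum_S\Big(1-\frac{\rho_S}\rho\Big).
\]
The unit vector $\psi(A)=N^{-1/2}\prod_{(j,v)\in A}y_j(v)$ satisfies $\psi^\top K_S\psi=\rho_S\chi_S$. Hence
\[
\sum_uF_u^2=\sum_Sb_S^2\rho_S^2+(\psi\otimes\psi)^\top X(\psi\otimes\psi)\le\rho^2\sum_Sb_S^2+\lambda_{\max}(X).
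\]
The lemma follows from $\sum_u|F_u|\le(g\sum_uF_u^2)^{1/2}$.
\end{proof}

\subsubsection{Bounding the Certificate}

The row sums of $X_u$ only give $\|X_u\|\le\Gamma^2$, which is too weak when $\eps$ is small. The next lemma shows that the moments of $X_u$ grow on the scale $\Gamma$ instead.

\begin{lemma}\label{lem:moments}
If $b$ is $\beta$-random, then $X_1,\dots,X_g$ are independent and have mean zero, and
\[
\|\EE X_u^h\|\le2^h\,h!\,\gamma^2\,\Gamma^{h-2}\qquad\text{for all }h\ge2.
\]
\end{lemma}

\begin{proof}
The matrix $X_u$ depends only on the entries of $b$ in slice $u$, which gives independence. Condition on $H=\{S\in\sS_u:b_S\ne0\}$. This fixes the matrices $K_S$ of the slice and leaves the signs on $H$ independent and uniform. Therefore
\[
\EE[X_u^h\mid H]=\sum(K_{S_1}\cdots K_{S_h})\otimes(K_{S_1'}\cdots K_{S_h'}),
\]
where the sum runs over the words $(S_1,S_1',\dots,S_h,S_h')\in H^{2h}$ in which $S_i\ne S_i'$ for all $i$ and every letter occurs an even number of times. For $h=1$ there is no such word, so $\EE X_u=0$.

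Let $h\ge2$ and fix a row $(A,A')$. A word contributes $0$ or $1$ to the sum of this row. It contributes $1$ only if both walks
\[
A,\ A\triangle e_{S_1},\ A\triangle e_{S_1}\triangle e_{S_2},\ \dots\qquad\text{and}\qquad A',\ A'\triangle e_{S_1'},\ A'\triangle e_{S_1'}\triangle e_{S_2'},\ \dots
\]
consist of states that are not $u$-heavy. Each word is constant on the pairs of some perfect matching of its $2h$ positions, and this matching does not pair the first two positions with each other. There are at most $(2h-1)!!\le2^hh!$ matchings. Fix one, and choose the letters of a contributing word from left to right.
\begin{itemize}
\item The first two letters have at most $Z$ joint choices, where $Z$ counts the pairs of distinct $S,S'\in H$ with $S$ active at $A$ and $S'$ active at $A'$.
\item The $h$ letters that come second in their matched pair are forced.
\item Each of the other $h-2$ letters lies in $H$ and is active at the current state of its walk. That state is determined by the earlier letters and is not $u$-heavy, so there are at most $\Gamma$ choices.
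\end{itemize}
The row sum is thus at most $2^hh!\,Z\,\Gamma^{h-2}$. Distinct sets lie in $H$ independently, so $\EE Z\le\gamma^2$. Finally, $\EE X_u^h$ is symmetric with nonnegative entries, so its norm is at most its largest row sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:xor}]
The algorithm evaluates \eqref{eq:certificate}, rounding $\lambda_{\max}(X)$ and the square root up to integers. Since $X$ is an integer matrix of dimension $N^2=n^{O(\ell)}$, binary search with exact positive semidefiniteness tests does this in time $n^{O(\ell)}$. Now let $b$ be $\beta$-random with $M\ge\Delta\log n$. We bound the three terms of \eqref{eq:certificate}.

\emph{The pruning term.} For a fixed state and slice, the number $Y$ of active sets with $b_S\neq0$ is binomial with mean at most $\gamma$. So the state is heavy for that slice with probability at most
\[
2^{-\Gamma}\,\EE\,2^Y\le2^{-\Gamma}e^\gamma\le n^{-k-1}.
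\]
Each of the $\rho N$ possible ones of $K_S$ is therefore pruned with probability at most $2n^{-k-1}$. Hence $\EE\sum_S(1-\rho_S/\rho)\le2/n$, and this sum is at most $1$ with probability at least $1-2/n$.

\emph{The diagonal term.} The sum $\sum_Sb_S^2$ is binomial with mean at most $M/2$. By Chebyshev's inequality it is at most $M$ with probability $1-O(1/n)$. Since $g\le n\le\Delta$, we then have $g\sum_Sb_S^2\le M\Delta$.

\emph{The spectral term.} Let $q=\log(nN^2)$. By Lemma~\ref{lem:moments}, Theorem~\ref{thm:bernstein} applies with $R=2\Gamma$ and $v=8\gamma^2$. The value $t=4\gamma\sqrt{gq}+4\Gamma q$ satisfies $t^2/2\ge q(gv+Rt)$, so $\lambda_{\max}(X)\le t$ with probability at least $1-1/n$.

Since $N\le\min\{(2rn)^\ell,4^{rn}\}$, we have both $q=O(\ell\log n)$ and $q=O(n)$. So $\sqrt{gq}+q$ is $O(\ell\log n)$ for even $d$ and $O(\sqrt{n\ell\log n})$ for odd $d$. In both cases this says $(\sqrt{gq}+q)/\theta=O(\Delta)$. Using \eqref{eq:rho}, $g\gamma=M\theta$ and $\Gamma=O(\gamma+\log n)$, we get
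\[
g\rho^{-2}t=O\Big(M\,\frac{\sqrt{gq}+q}{\theta}+\frac{gq}{\theta^2}\log n\Big)=O\big(M\Delta+\Delta^2\log n\big)=O(M\Delta).
\]
As $t\ge1$ and $M\Delta\ge1$, the rounding changes only the constants. The computed bound is thus $O(\sqrt{M\Delta})$.
\end{proof}

\subsubsection{Finishing Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le1$ and $C\ge1$. The algorithm runs Proposition~\ref{prop:xor}, with $\beta=2p/k!$, on each of the $O(1)$ pairs $(b^{\sigma\tau},T)$, and substitutes the results into Proposition~\ref{prop:reduction}. If $m>0$, this gives an upper bound on $\max_x|\val(\sI;x)-\avg(P)|$ that is valid for every instance. The algorithm makes its assertion if $m>0$ and this bound is at most $\eps$, and declares failure otherwise.

The density hypothesis reads $\overline m\ge C\eps^{-2}\Delta(\log n)^{2d-2}$. We have $2\overline m\le M=O(\overline m)$ and $d\ge2$, so $M\ge\Delta\log n$. With probability $1-O(1/n)$, all the computed bounds are therefore $O(\sqrt{\overline m\Delta})$, and $m\ge\overline m/2$ by Chebyshev's inequality. The certified deviation is then
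\[
O\Big(L^{d-1}\sqrt{\Delta/\overline m}\Big)=O\big(\eps/\sqrt C\big),
\]
which is at most $\eps$ once $C=C(k)$ is large enough.
\end{proof}

\begin{remark}[Why We Prune]
Unpruned Kikuchi matrices of odd arity can have too large a norm, as noted in \cite[Section 2.4]{GKM22}. This also affects the matrix of \cite[Definition 4.13]{Yu26}: the odd case of the norm bound, in the form quoted in \cite[Theorem 4.16]{Yu26}, does not hold at all levels.

In the notation of that paper, take $k=t=3$, $\ell=2\lfloor n^{0.1}\rfloor$ and $\overline m=n^{3/2}\ell^{-1/2}\log^2n$, so that the quoted bound is $O(\ell\log^{5/2}n)$. With high probability there are $\ell$ clauses $(a_i,a_i',u)$ that share their last variable and are otherwise disjoint. Assign half of them to each copy $c\in\{1,2\}$. Consider the $2^\ell$ row indices obtained by placing, for each $i$, either $a_i$ in $A_1^{(c)}$ or $a_i'$ in $A_2^{(c)}$. In this principal submatrix, each row has $\ell^2/4$ entries that are at least $1-o(1)$, one for each way to switch one clause in each copy, and is zero elsewhere. The norm is therefore at least $(1-o(1))\ell^2/4$. The proof above shows that the statement of \cite[Theorem 3.1]{Yu26} is unaffected.
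\end{remark}

\end{document}
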